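\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\vth}{\vartheta}

\title[Octad translations and the Fischer groups]
{Octad translations and the Conway--Parker\\
construction of the Fischer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

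\begin{document}

\begin{abstract}
We give a shorter proof of H\"ohn's theorem that the $783$-dimensional
Conway--Parker algebra yields the three sporadic Fischer groups, with their
orders, simplicity, central extensions, and an integral form.  The main
difficulty is to show that an octadic root map preserves the product.  We
first identify the product of two suitable root maps with an explicit
automorphism of Parker's loop.  Multiplicativity then follows from the
Cauchy--Schwarz inequality and a pigeonhole argument.  No quintic tensor
contraction or signed count of octads is needed.  The inputs are standard
facts on the Golay code, the Mathieu groups, and Parker's loop.  Fischer's
classification serves only to name the groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We write $\Fi_{24}$ for Fischer's largest exceptional $3$-transposition group
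and $\Fi_{24}'$ for its commutator subgroup.  H\"ohn~\cite{Hoehn} recently
constructed these groups, together with $\Fi_{23}$ and $\Fi_{22}$, from the
multiplication table of the Conway--Parker algebra.  This paper reproves all
of his Main Theorem.  No result of~\cite{Hoehn} is assumed.

\paragraph{\textbf{The Conway--Parker algebra.}}
The algebra originates in work of Norton; see~\cite{Norton}.  Conway and
Parker gave it coordinates indexed by the $24$ points and $759$ octads of the
Golay code.  Their formulas appear in the \emph{Atlas}~\cite{Atlas} and in
Wilson's book~\cite[Sections~5.7.9--5.7.10]{Wilson}, and the history of
their unpublished paper is told in~\cite{Hoehn}.  The algebra has an evident
monomial group $H=2^{12}.M_{24}$.  The construction depends on producing one
further automorphism, the root map $\tau_r$ of an octadic root $r$.

\paragraph{\textbf{Earlier constructions.}}
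Fischer~\cite{Fischer} discovered the three groups while classifying
$3$-transposition groups.  Virotte-Ducharme~\cite{Virotte} built $\Fi_{24}$
from $\Fi_{23}$, and Griess~\cite{Griess} and Aschbacher~\cite{Aschbacher}
obtain it inside the Monster.

The closest work is~\cite{Hoehn}.  There $\tau_r$ is shown to be
multiplicative by contracting five copies of the invariant cubic form and
proving that the result is $1002$ times that form.  The proof of this
identity occupies a long appendix.  It evaluates seven coefficients, two of
which require signed sums over pairs of octads, tabulated in hexacode
coordinates for $23$ source profiles each.

Here that calculation is replaced by two observations.  First, the $32$ roots
over an octad fall into two parity classes.  For $r,r'$ in one class,
$\tau_{r'}\tau_r$ is an element of $H$ given by a closed formula
(Proposition~\ref{prop:translation}).  H\"ohn deduces from multiplicativity
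that such products induce Mathieu translations; we argue in the opposite
direction.  The formula shows at once that $\tau_r$ is antiunitary and that
it carries a large supply of roots to roots.  Second, the product of two
nonorthogonal roots is determined by their scalar product, so $\tau_r$
respects it.  Among any three roots over an octad, two have the same parity
and are therefore nonorthogonal.  This controls enough coefficients of the
cubic form to prove its invariance (Theorem~\ref{thm:mult}).

The tensor identity is also used in~\cite{Hoehn} to classify the roots with
antiunitary root map.  A one-sided pairing lemma, Lemma~\ref{lem:pairing},
recovers that classification.  A single Schur-type lemma replaces the
computations of the trace form and the moments.

The remaining ideas are H\"ohn's, although several proofs are shortened.
They include the Cauchy--Schwarz argument for nonorthogonal roots, the block
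matrices of $\tau_r$, the comparison of a cubic with its transform by norms,
duadic roots as products, and the extremal count of rays.  The plan of
Sections~\ref{sec:group}--\ref{sec:lattice} is his as well.  The bound on
rays is an absolute bound in the style of~\cite{DGS}, and the Sylow argument
for frames goes back to Fischer.

\paragraph{\textbf{Outline.}}
Section~\ref{sec:algebra} introduces the algebra and the group $H$.
Section~\ref{sec:roots} contains the new argument and the classification of
reflecting roots.  Section~\ref{sec:group} finds the automorphism group and
its order.  Section~\ref{sec:residues} proves simplicity and identifies the
groups, and Section~\ref{sec:lattice} treats the integral form.

\begin{maintheorem}[H\"ohn]
Let $A$ be the Conway--Parker algebra, of dimension $783$ over
$\E=\mathbb Q(\omega)$.  Let $\Rcal$ be the set of rays of its basic,
octadic, and duadic roots, and $G_{24}=G_{\rm CP}$ the permutation group
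on $\Rcal$ generated by their root maps.
\begin{enumerate}[label=\textup{\Alph*.},leftmargin=2.8em]
\item The standard automorphism group $H=2^{12}.M_{24}$ of Parker's loop acts
faithfully on $A$ by semilinear automorphisms.  The linear ones form a
subgroup $2^{11}.M_{24}$.
\item All three kinds of roots have norm $9$ and satisfy $r*r=10r$, and their
root maps are antiunitary automorphisms of order two.  Every root with
antiunitary root map lies on one of the $306936$ rays of $\Rcal$.  The root
maps preserve $\Rcal$, and the fibre over a duad does not depend on the pair
of octads defining it.
\item The group $G_{24}$ is finite with trivial center.  The root maps induce
a generating conjugacy class of $306936$ $3$-transpositions.  The commutator
subgroup $G_{24}^+$ is perfect of index two.  The stabilizer of the standard
frame is $2^{12}.M_{24}$.
\item The frames form one conjugacy class, five distinct commuting
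transpositions lie in exactly three frames, and
\[
 |G_{24}|=2^{22}3^{16}5^27^3\cdot11\cdot13\cdot17\cdot23\cdot29.
\]
\item The group $G_{24}^+$ and the residues $G_{23}$, $G_{22}$ of
Section~\ref{sec:residues} are nonabelian simple, of orders $|G_{24}|/2$,
\[
 2^{18}3^{13}5^2\cdot7\cdot11\cdot13\cdot17\cdot23,\qquad
 2^{17}3^95^2\cdot7\cdot11\cdot13.
\]
The residues act faithfully and primitively, with rank three, on $31671$ and
$3510$ points.  A transposition of $G_{24}$ has centralizer
$C_2\times G_{23}$.  A transposition of $G_{23}$ has as centralizer a perfect
nonsplit double cover of $G_{22}$.  The linear automorphisms of $A$ form a
perfect nonsplit central extension $3.G_{24}^+$.  The group of all
semilinear automorphisms is its semidirect product with a root map, which
inverts the three scalars.  Finally,
\[
 (G_{24},G_{24}^+,G_{23},G_{22})\cong(\Fi_{24},\Fi_{24}',\Fi_{23},\Fi_{22}).
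\]
\item The $\mathbb Z[\omega]$-span $L$ of these roots is an integral Hermitian
lattice of rank $783$ with $L*L\subseteq L$.  It is self-dual at all odd
primes, and $8$ annihilates its discriminant module.  The quotient
$L/(1-\omega)L$ is a commutative $\F_3$-algebra of dimension $783$ with a
nondegenerate symmetric invariant form and a faithful action of $G_{24}$.
The rays reduce to $306936$ distinct isotropic idempotents.
\end{enumerate}
\end{maintheorem}

\paragraph{\textbf{Vertex operator algebras.}}
A construction by vertex operator algebras, due to H\"ohn, Lam, and
Yamauchi, is announced in~\cite{Hoehn}.  We have not seen it, and no vertex
algebra is used here.

\paragraph{\textbf{Verification.}}
All calculations below are done by hand.  The Lean formalization reported
in~\cite{Lean} concerns H\"ohn's proof and does not cover the present one.

\section*{Global notation}

Binary words are identified with subsets, so $+$ is symmetric difference.
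For a statement $Q$, the symbol $[Q]$ is $1$ if $Q$ holds and $0$ otherwise.
We put $\omega=e^{2\pi i/3}$, $\mu_3=\langle\omega\rangle$, and
$\vth=\omega-\bar\omega$, so that $\vth^2=-3$ and $\bar\vth=-\vth$.
Hermitian forms are linear in the first variable.  \emph{Semilinear} means
linear or conjugate-linear, and an \emph{isometry} is a unitary or
antiunitary map.  Automorphisms are allowed to be semilinear and act on the
left.

\section{The algebra and its monomial group}\label{sec:algebra}

\subsection{The Golay code and Parker's loop}

Let $\C$ be the Golay code on a $24$-set $I$.  We use the following facts;
see \cite[Chapters~10--11]{SPLAG} or \cite[Chapter~5]{Wilson}.
\begin{itemize}[leftmargin=2em]
\item The code is self-dual, has weights $0,8,12,16,24$, and is spanned by its
octads.  Distinct octads meet in $0$, $2$, or $4$ points.  A set of
$0,1,\dots,5$ points lies in $759,253,77,21,5,1$ octads, respectively.
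\item Each tetrad belongs to a unique \emph{sextet}, a partition of $I$ into
six tetrads any two of which form an octad.
\item The complement $X$ of an octad $O$ is an affine $4$-space over $\F_2$.
The code $B_O=\{b\in\C:b\subseteq X\}$ consists of $0$, $X$, and the $30$
hyperplanes.  The translations of $X$, extended trivially to $O$, belong to
$M_{24}=\operatorname{Aut}\C$.
\item The group $M_{24}$ is $5$-transitive, and five points have pointwise
stabilizer of order $48$.  The groups $M_{24}$, $M_{23}$, $M_{22}$ are simple.
\end{itemize}

\begin{lemma}\label{lem:golay}
Let $F$, $F'$ be octads.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given a duad $p\subset F$ and $i\notin F$, some octad through $i$ meets
$F$ exactly in $p$.
\item If $F\cap F'$ is a duad $p$, the words of $\C$ disjoint from $p$ form the
direct sum $B_F\oplus B_{F'}$.
\item If $|F\cap F'|=4$, then $|B_F\cap B_{F'}|=4$.
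\end{enumerate}
\end{lemma}

\begin{proof}
(a) Of the $21$ octads through $p\cup\{i\}$, at most $\binom62=15$ contain two
more points of $F$.

(b) A nonzero word of $B_F\cap B_{F'}$ would be an octad disjoint from the
dodecad $F+F'$, giving a word of weight $20$.  Now compare dimensions.

(c) The sextet of $F\cap F'$ provides three octads disjoint from $F\cup F'$.
At most four affine functions on $I\setminus F$ vanish on the four points of
$F'\setminus F$.
\end{proof}

Parker's loop $P$ is a central extension of $\C$ by $\{\pm1\}$.  If
$d,e,f\in P$ lie over $D,E,F\in\C$, then
\begin{equation}\label{eq:loop}
 d^2=(-1)^{|D|/4},\quad de=(-1)^{|D\cap E|/2}ed,\quad
 (de)f=(-1)^{|D\cap E\cap F|}d(ef).
\end{equation}
We fix $\Omega\in P$ over $I$.  By \eqref{eq:loop} it is a central involution.
The automorphisms of $P$ that induce elements of $M_{24}$ form a nonsplit
extension $H=2^{12}.M_{24}$; see~\cite{Conway,GriessLoops}.  The kernel of
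$H\to M_{24}$ is the \emph{cocode} $\C^*=\operatorname{Hom}(\C,\{\pm1\})$,
acting by $d\mapsto\delta(D)d$.  It is generated by the characters
$t_i(D)=(-1)^{[i\in D]}$, and
\begin{equation}\label{eq:relations}
 \prod_{i\in S}t_i=1\iff S\in\C.
\end{equation}
We call $\delta\in\C^*$ \emph{even} if $\delta(I)=1$.

\subsection{The product and the cubic form}

Let $U$ be the $\E$-space with basis $u_i$, $i\in I$, and put
$u_J=\sum_{i\in J}u_i$.  Let $W$ be spanned by symbols $x_d$, for $d\in P$
over an octad, with $x_{-d}=-x_d$.  When its sign is irrelevant we write $x_D$
for $x_d$.  Put $A=U\oplus W$, and make the $u_i$ and $x_D$ an orthogonal
basis with $(u_i,u_i)=1/8$ and $(x_D,x_D)=1$.  For $c\in P$ over a word of
weight $8$, $12$, or $16$, put
\[
 z(c)=x_c,\qquad z(c)=0,\qquad z(c)=\vth x_{c\Omega},
\]
respectively.  The Conway--Parker product is the commutative
conjugate-bilinear product with
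\begin{equation}\label{eq:table}
\begin{aligned}
 128\,u_i*u_j&=16(u_i+u_j)-u_I+[i=j](16u_I-128u_i),\\
 16\,u_i*x_d&=(4[i\in D]-1)x_d,\\
 x_d*x_d&=2u_D-\tfrac12u_I,\\
 x_d*x_e&=\tfrac12z(de)\qquad(D\ne E).
\end{aligned}
\end{equation}
This is the table of~\cite{Hoehn} in condensed form.

The trilinear form $\Phi(x,y,w)=(x,y*w)$ is symmetric.  Indeed,
\[
 1024\,\Phi(u_i,u_j,u_k)=-1+16([i=j]+[j=k]+[k=i])-128[i=j=k],
\]
and $u_i,x_d,x_d$ give $(4[i\in D]-1)/16$ in every order.  The only other
nonzero values on the basis are $\Phi(x_d,x_e,x_f)=\pm1/2$ for $def=\pm1$ and
$\pm\bar\vth/2$ for $def=\pm\Omega$.  In both cases $d,e,f$ commute and
associate.

\subsection{The monomial action}

Let $h\in H$ act by $u_i\mapsto u_{h(i)}$ and $x_d\mapsto x_{h(d)}$, linearly
if $h(\Omega)=\Omega$ and conjugate-linearly if $h(\Omega)=-\Omega$.

\begin{proposition}\label{prop:H}
This is a faithful action of $H$ by isometric automorphisms.  Its linear
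subgroup is $H^+=2^{11}.M_{24}$.
\end{proposition}

\begin{proof}
Since $h$ changes the signs of $\vth$ and $\Omega$ together, we have
$hz(c)=z(hc)$.  Hence $h$ preserves the last line of \eqref{eq:table}, and the
other lines involve only incidence and rational coefficients.  An element
acting trivially lies in $\C^*$ and is trivial on all octads, which span
$\C$.  Finally, $H^+\cap\C^*$ is the even cocode.
\end{proof}

The scalar group $Z=\mu_3$ also acts by automorphisms, and $Z\cap H=1$.

\section{Roots, translations, and the ray configuration}\label{sec:roots}

\subsection{Root maps and the basic roots}

A \emph{root} is a vector $r$ with $(r,r)=9$ and $r*r=10r$.  Its \emph{ray} is
the set $\mu_3r$, and its \emph{root map} is the conjugate-linear map
\[
 \tau_r(x)=x*r-(r,x)r.
\]
The root is \emph{reflecting} if $\tau_r$ is antiunitary.  Directly from the
definition,
\begin{equation}\label{eq:cov}
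 \tau_r(r)=r,\qquad \tau_{\lambda r}=\bar\lambda\tau_r,\qquad
 g\tau_rg^{-1}=\tau_{gr}
\end{equation}
for $\lambda\in\mu_3$ and every isometric automorphism $g$.

\begin{lemma}\label{lem:CS}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A root $r$ is reflecting if and only if $\tau_r^2=1$.
\item If $r$ is reflecting and $s$ is a root with $c=(r,s)\in\mu_3$, then
$\tau_r(s)=\bar cs$ and $r*s=cr+\bar cs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The expression $(\tau_rx,y)=\overline{\Phi(r,x,y)}-(r,x)(r,y)$ is
symmetric in $x$ and $y$.  So $(\tau_r^2x,y)=(\tau_ry,\tau_rx)$.

(b) We have $(s,\tau_rs)=\Phi(r,s,s)-\bar c^{\,2}=9c$.  Both $s$ and $\tau_rs$
have norm $9$, so the equality case of Cauchy--Schwarz applies.
\end{proof}

The \emph{basic roots} are $r_i=u_I-8u_i$.  They form a basis of $U$, and
$(r_i,r_j)=1+8[i=j]$.  The table gives $u_j*u_I=2u_j+\frac1{16}u_I$ and
$x_d*u_I=\frac12x_d$, whence
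\begin{equation}\label{eq:basic}
 x*r_i=t_ix+(r_i,x)r_i\qquad(x\in A).
\end{equation}
Thus $r_i$ is a reflecting root with $\tau_{r_i}=t_i$.

\subsection{The octadic fibres}

Let $O$ be an octad with complement $X$, and put $w_O=u_X-u_O$.  From
$u_I*u_I=\frac72u_I$, $u_O*u_I=2u_O+\frac12u_I$, $u_O*u_O=u_O+\frac12u_I$, and
\eqref{eq:table}, we get
\begin{equation}\label{eq:w}
\begin{gathered}
 w_O*w_O=\tfrac12(7u_X-u_O),\qquad w_O*x_d=\tfrac12(3-|D\cap O|)x_d,\\
 (w_O,w_F)=\tfrac12(|O\cap F|-2).
\end{gathered}
\end{equation}
One, two, or three words of $B_O$ meet in a multiple of $8$, $4$, or $2$
points, respectively.  By \eqref{eq:loop}, the preimage of $B_O$ in $P$ is
therefore an elementary abelian group.  For each of its $32$ homomorphic
sections $q\colon b\mapsto q_b$ define
\begin{equation}\label{eq:octadic}
 r_q=\frac12\sum_{b\in B_O}z_b,\qquad z_0=w_O,\quad z_b=z(q_b)\quad(b\ne0).
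\end{equation}
These are the \emph{octadic roots}, and they form the \emph{fibre} over $O$.
The group $H$ permutes the octadic roots, and $\delta r_q=r_{\delta q}$ for
$\delta\in\C^*$.  Also $(r_i,r_q)=[i\in O]$.

The sections are the products $\chi q$, with $\chi$ a character of $B_O$.  We
say that $r_q$ and $r_{\chi q}$ have the same \emph{parity} if $\chi(X)=1$.
The $16$ characters with $\chi(X)=-1$ are the restrictions of the $t_j$,
$j\in X$.  The other $16$ are the restrictions $\rho_v$ of $t_jt_{j+v}$, where
$v$ is a translation of $X$.  Explicitly, $\rho_v(b)=1$ if $b^v=b$, and
$\rho_v(b)=-1$ if $b^v=b+X$.

\begin{proposition}\label{prop:fibre}
Each $r$ in the fibre over $O$ is a root.  It has scalar product $1$ with the
other roots of its parity.  The map $\tau_r$ fixes all roots of that parity
and all $r_i$ with $i\in O$, and it interchanges $r_j$ and $t_jr$ for $j\in X$.
\end{proposition}

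\begin{proof}
Let $r=r_q$ and $r'=r_{\chi q}$.  The $z_b$ are orthogonal, of norm $3$ for
$b=0,X$ and norm $1$ otherwise.  So
\[
 (r,r')=8[\chi=1]+\tfrac12(1+\chi(X)).
\]
For distinct hyperplanes $b,c$, equations \eqref{eq:table} and \eqref{eq:w}
give
\[
 z_b*z_c=\tfrac12z_{b+c},\quad z_0*z_b=\tfrac32z_b,\quad
 z_X*z_b=\tfrac32z_{b+X},\quad z_0*z_X=\tfrac52z_X.
\]
For every $b\in B_O$ they also give
\[
 z_b*z_b=\tfrac12w_O-\sum_{j\in X}t_j(b)u_j+4[b=0]u_X-4[b=X]u_O.
\]
Now $4\,r*r'=\sum_k\chi(k)y_k$, where $y_k=\sum_b\chi(b)z_b*z_{b+k}$.  By
orthogonality of characters,
\begin{align*}
 y_k&=\bigl(16[\chi=1]+(1+\chi(X))(1+\chi(k))\bigr)z_k\qquad(k\ne0),\\
 y_0&=16[\chi=1]w_O-32\sum_{j\in X}[\chi=t_j]u_j+4u_X-4\chi(X)u_O.
\end{align*}
Hence $r*r'$ is $10r$ if $r'=r$, is $r+r'$ for the other $r'$ of the same
parity, and is $r_j$ if $r'=t_jr$.  This determines $\tau_r$ on the fibre.
Its values on the basic roots follow from \eqref{eq:basic}.
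\end{proof}

\begin{lemma}\label{lem:cross}
Let $r$ be a root over $O$, and let $F\ne O$ be an octad.  If $|O\cap F|=2$,
then $r$ is orthogonal to the fibre over $F$.  If $|O\cap F|$ is $4$ or $0$,
then some $s$ over $F$ has $(r,s)=1$ or $(r,s)=\omega$, respectively.
\end{lemma}

\begin{proof}
Write $r=r_q$, $s=r_{q'}$, and use \eqref{eq:w} and Lemma~\ref{lem:golay}.  In
the first case $(w_O,w_F)=0$, and the roots share no octad coordinate.  In
the second, choose $q'=q$ on $B_O\cap B_F$; then $4(r,s)=1+3$.  In the third,
the shared coordinates are $O$, $F$, and $K=I+O+F$.  Choose $q'_O=q_X\Omega$
and $q'_K=-q_K$.  Then $z(q'_{I\setminus F})=-\vth x_{q_F}$, and
$4(r,s)=-1+\vth+\vth-1=4\omega$.
\end{proof}

\subsection{Translations as products of two root maps}

Fix $O$ and a section $q$.  For a translation $v$ of $X$ and $D\in\C$, the word
$\partial D=D+D^v$ lies in $B_O$ and is $v$-invariant.  Put $\theta_0=1$.  For
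$v\ne0$ and $d\in P$ over $D$, define
\begin{equation}\label{eq:theta}
 \theta_v(d)=(-1)^{f(D)}\,dq_{\partial D},\qquad
 f(D)=\frac{|D\cap O|}2+\frac{|\partial D|}8.
\end{equation}

\begin{lemma}\label{lem:theta}
The map $\theta_v$ belongs to $H^+$ and induces the translation $v$.
\end{lemma}

\begin{proof}
Let $v\ne0$, let $d,e$ lie over $D,E$, and put $b=\partial D$, $c=\partial E$.
All congruences are modulo $2$.  By \eqref{eq:loop},
\[
 (dq_b)(eq_c)=(-1)^n(de)q_{b+c},\qquad
 n=\tfrac12|b\cap E|+|D\cap b\cap c|+|D\cap E\cap c|.
\]
An orbit of $v$ on $X$ lies in $b$ exactly when it has one point in $D$.  So
\[
 |D\cap Y|\equiv\tfrac12|b\cap Y|\qquad
 \text{for every $v$-invariant $Y\subseteq X$.}
\]
The choice $Y=b\cap c$ shows that $|D\cap b\cap c|$ is even.  Now take
$Y=E\cap E^v\cap X$.  Then $|b\cap E|=\frac12|b\cap c|+|b\cap Y|$, and
$E\cap c=E\setminus(Y\cup O)$.  Since $|D\cap E|$ is even, we obtain
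\[
 \tfrac12|b\cap E|\equiv\tfrac14|b\cap c|+|D\cap Y|,\qquad
 |D\cap E\cap c|\equiv|D\cap Y|+|D\cap E\cap O|.
\]
Therefore $n\equiv\frac14|b\cap c|+|D\cap E\cap O|\equiv f(D)+f(E)+f(D+E)$,
which says that $\theta_v$ is a homomorphism.  It fixes $-1$ and $\Omega$, and
it induces $D\mapsto D^v$ on $\C$.
\end{proof}

\begin{proposition}[Translation identity]\label{prop:translation}
If $r=r_q$ and $r'=r_{\rho_vq}$, then
\[
 \tau_{r'}\tau_r=\theta_v.
\]
In particular $\tau_r^2=1$, so every octadic root is reflecting.
\end{proposition}

\begin{proof}
Both sides are linear.  Write $\rho=\rho_v$.

\emph{The space $U$ and the octads meeting $O$ in $0$ or $8$ points.}
Together these span the same space as the basic roots and the fibre over $O$.
We have $\theta_v(q_b)=q_{b^v}$ for $b\in B_O$.  Hence $\theta_v$ fixes the
$r_i$ with $i\in O$ and the roots of the parity of $r$.  For $j\in X$ it sends
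$r_j$ to $r_{j+v}$ and $t_jr$ to $t_{j+v}r=t_jr'$.  By
Proposition~\ref{prop:fibre}, $\tau_{r'}\tau_r$ does the same.

\emph{Octads $D$ with $|D\cap O|=2$.}
Of two complementary hyperplanes, one meets $D$ in four points and the other
in two.  So $B(D)=\{b\in B_O:|D+b|=8\}$ is a transversal of $\{0,X\}$ in $B_O$,
and the table gives
\[
 \tau_{r'}x_d=\frac14\sum_{b\in B(D)}\rho(b)x_{dq_b}.
\]
For $k\in B(D)$, the function $\chi_k(b)=(-1)^{|D\cap b\cap k|}$ is a character
of $B_O/\{0,X\}$, and $(dq_b)q_{b+k}=\chi_k(b)\,dq_k$.  Consequently
\[
 \tau_{r'}\tau_rx_d
 =\frac1{16}\sum_{k,b\in B(D)}\rho(b+k)\chi_k(b)\,x_{dq_k}
 =\sum_{\substack{k\in B(D)\\ \chi_k=\rho}}\rho(k)\,x_{dq_k}.
\]
We claim that $\chi_{\partial D}=\rho$.  This is clear for $v=0$.  Otherwise
$|D\cap D^v|$ is $4$ or $8$, because $D\cap D^v$ is nonempty and
$\partial D\in B_O$.  So $Y=D\cap D^v\cap X$ consists of an odd number of
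orbits of $v$.  Now $|D\cap b\cap\partial D|=|D\cap b|-|Y\cap b|$ is even if
$b^v=b$ and odd if $b^v=b+X$.  This proves the claim.

The sixteen characters $\rho_v$ are distinct, so $v\mapsto D+D^v$ is a
bijection onto $B(D)$.  Hence $k=\partial D$ is the only term in the last sum,
and it has $\rho(k)=1$.  For $v\ne0$ the word $\partial D$ is a hyperplane, so
$f(D)=2$.  Thus $\tau_{r'}\tau_rx_d=\theta_vx_d$.

\emph{Octads $D$ with $|D\cap O|=4$.}
The set $\pi_0=D\cap X$ meets every hyperplane evenly, so it is an affine
plane.  Let $\pi_1,\pi_2,\pi_3$ be its parallels, and put
\[
 b_i=\pi_0+\pi_i,\qquad e_i=dq_{b_i}\quad(0\le i\le3),\qquad o=q_X\Omega.
\]
All words involved are unions of an even number of tetrads of one sextet.
Their lifts therefore commute, associate, and square to $1$.  Only the
hyperplanes $\pi_i+\pi_j$ contribute to $x_{e_i}*r'$, and the table gives
\[
 4\tau_{r'}x_{e_i}=-(x_{e_i}+\vth x_{e_io})
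   +\sum_{j\ne i}\rho(b_i)\rho(b_j)\,(x_{e_j}+\vth x_{e_jo}).
\]
The same formula holds with every $e_j$ replaced by $e_jo$.  On these eight
vectors $\tau_{r'}$ thus has matrix $\frac14RMR\otimes N$.  Here
$R=\operatorname{diag}(\rho(b_i))$, the matrix $M$ has diagonal entries $-1$
and all other entries $1$, and
$N=\left(\begin{smallmatrix}1&\vth\\ \vth&1\end{smallmatrix}\right)$.  Since
$N\overline N=4$, the matrix of $\tau_{r'}\tau_r$ is $\frac14RMRM\otimes1$.

If $v$ fixes $\pi_0$, then $R=1$ and $M^2=4$.  So $x_d$ is fixed, as it is by
$\theta_v$.  Otherwise number the planes so that $\pi_0^v=\pi_1$.  Then
$R=\operatorname{diag}(1,1,-1,-1)$, and the first column of $\frac14RMRM$ is
$(0,-1,0,0)^t$.  So $x_d$ goes to $-x_{dq_{b_1}}$.  This is $\theta_vx_d$,
because $\partial D=b_1$ and $f(D)=3$.
\end{proof}

\subsection{Multiplicativity of the octadic root maps}

\begin{theorem}\label{thm:mult}
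The root map of every octadic root is an algebra automorphism.
\end{theorem}

\begin{proof}
Let $r$ lie over $O$ and put $\tau=\tau_r$.  Since $\tau$ is antiunitary, it
suffices to prove that the symmetric trilinear form
\[
 \Delta(x,y,w)=\Phi(x,y,w)-\overline{\Phi(\tau x,\tau y,\tau w)}
\]
is zero.  Call an octad $F$ \emph{good} if $|F\cap O|\ne2$.  Let $\Scal$ consist
of the basic roots and the fibres over all good octads.  Every member of
$\Scal$ is reflecting.

\emph{Step 1: $\tau$ sends each member of $\Scal$ to a reflecting root.}
Proposition~\ref{prop:fibre} covers the basic roots and the fibre over $O$.
The group $N_X=\{\delta\in\C^*:\delta(X)=1\}$ is generated by the $t_i$ with
$i\in O$ and the $t_jt_k$ with $j,k\in X$.  For each such generator $\delta$,
the root $\delta r$ has the parity of $r$.  So \eqref{eq:cov} and
Proposition~\ref{prop:translation} give
\[
 \tau\delta\tau=\delta\,\tau_{\delta r}\tau_r\in H.
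\]
Hence $\tau N_X\tau\le H$.

Let $F\ne O$ be good.  By Lemma~\ref{lem:cross} there is a root $s$ over $F$
with $c=(r,s)\in\mu_3$, and $\tau s=\bar cs$ by Lemma~\ref{lem:CS}.  As
$X\notin B_F$, the group $N_X$ is transitive on the fibre over $F$.  For
$\delta\in N_X$, the vector $\tau(\delta s)=(\tau\delta\tau)(\bar cs)$ lies on
an octadic ray.

\emph{Step 2: $\Delta(s,s',\cdot)=0$ if $s,s'\in\Scal$ are equal or have scalar
product $1$.}
The product $s*s'$ is $10s$ in the first case, and $s+s'$ in the second by
Lemma~\ref{lem:CS}.  By Step~1 the same formula applies to $\tau s,\tau s'$.
So $\tau(s*s')=\tau s*\tau s'$.

\emph{Step 3: $\Delta$ vanishes on $U$, and on $A_F$ for every good $F$.}
Here $A_F$ is the span of the fibre over $F$ and the $r_i$ with $i\in F$.  The
assertion for $U$ follows from Step~2 and $(r_i,r_j)=1$.  Take any three of
the spanning roots of $A_F$, allowing repetition.  Either one of them is
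basic, or two are octadic of the same parity.  In both cases two of the three
satisfy the hypothesis of Step~2.  This proves the assertion.

Note that $A_F$ contains $w_F$, $x_F$, and every $x_D$ with
$D\cap F=\varnothing$.  It also contains $u_I=\frac14\sum_{i\in F}r_i-w_F$, and
hence $u_i$ for $i\in F$.

\emph{Step 4: $\Delta(x_D*x_E,x_D,x_E)=0$ for all octads $D,E$.}
There is nothing to prove if $|D\cap E|=2$.

Suppose that $D=E$.  If $D$ is good, all three vectors lie in $A_D$.  If not,
write $x_D*x_D=\frac32u_I-2u_{I\setminus D}$.  Any $i\notin D$ lies, together
with three points of $O\setminus D$, in a hyperplane $F$ of $I\setminus D$.
This $F$ is good, and $u_i,u_I,x_D\in A_F$.  Step~3 applies.

Suppose that $D\cap E=\varnothing$.  The octads $D$, $E$, $I+D+E$ partition
$I$, so they cannot all meet $O$ in two points.  If $F$ is a good one, all
three vectors lie in $A_F$.

Finally suppose that $D=T_1+T_2$ and $E=T_1+T_3$ for a sextet
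$T_1,\dots,T_6$.  We must show that $\Delta(x_D,x_E,x_{D+E})=0$, a statement
symmetric in $T_1,T_2,T_3$.  Step~3 proves it if two of $T_4,T_5,T_6$ form a
good octad.  Otherwise each of $T_4,T_5,T_6$ meets $O$ in one point.  Then all
six tetrads meet $O$ oddly, so we may assume that $T_1$ meets $O$ in three
points and each other tetrad in one.

Now $D$ and $E$ are good.  By Lemma~\ref{lem:cross}, choose roots
$s=\frac12\sum z_b$ over $D$ and $s'=\frac12\sum z'_c$ over $E$ with $(s,s')=1$.
Step~2 gives $\Delta(\delta s,\delta s',x_{D+E})=0$ for every even
$\delta\in\C^*$.  Multiply by $\delta(D+E)$ and sum over $\delta$.  Since $b$,
$c$, and $D+E$ are all disjoint from $T_1$, the result is
\[
 \sum_{\substack{b\in B_D,\ c\in B_E\\ b+c=D+E}}\Delta(z_b,z'_c,x_{D+E})=0.
\]
By Lemma~\ref{lem:golay}(c) this sum has four terms.  Three of them have
$(b,c)=(T_3+T_k,T_2+T_k)$ with $k\in\{4,5,6\}$.  Each of these vanishes by
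Step~3, applied to the good octad $T_1+T_l$ with
$l\in\{4,5,6\}\setminus\{k\}$.  The fourth has
$(b,c)=(I\setminus D,I\setminus E)$ and equals
$\pm3\Delta(x_D,x_E,x_{D+E})$, which therefore vanishes too.

\emph{Step 5: $\Delta=0$.}
Extend scalars to $\mathbb C$, and let $y,y'$ run over the orthonormal basis
formed by the $\sqrt8u_i$ and $x_D$.  In the induced Hermitian product on
trilinear forms,
\[
 \langle\Delta,\Phi\rangle=\sum_{y,y'}\Delta(y*y',y,y').
\]
The terms with $y,y'\in U$ vanish by Step~3, and those with $y,y'\in W$ by
Step~4.  By \eqref{eq:table}, the mixed terms add up to
$2\sum_D\Delta(x_D*x_D,x_D,x_D)=0$.  Thus $\Delta$ is orthogonal to $\Phi$.
Antiunitarity of $\tau$ gives $\|\Phi-\Delta\|=\|\Phi\|$, and so $\Delta=0$.
\end{proof}

\subsection{Duadic roots and completeness}

Let $F,F'$ be octads meeting in a duad $p$.  The \emph{duadic roots} defined by
this pair are the products $r*s$, with $r$ over $F$ and $s$ over $F'$.

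\begin{proposition}\label{prop:duadic}
These products are $1024$ distinct roots, whose root maps are antiunitary
involutory automorphisms.  The even cocode is transitive on them.  They
satisfy $(r_i,r*s)=[i\in p]$, and their $x_b$-coordinate is nonzero for every
octad $b\in B_F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cross} we have $r*s=\tau_r(s)$.  Theorem~\ref{thm:mult} and
\eqref{eq:cov} show that this is a root with root map $\tau_r\tau_s\tau_r$.
Since $t_ir$ is also orthogonal to $s$, equation \eqref{eq:basic} gives
\[
 (r_i,r*s)=(s,r*r_i)=[i\in F][i\in F'].
\]
Every character of $B_F\oplus B_{F'}$ extends to an even element of $\C^*$,
which gives transitivity.

Expand $r=r_q$ and $s$ as in \eqref{eq:octadic}.  The product of the terms
indexed by $c\in B_F$ and $c'\in B_{F'}$ can involve $x_b$ only if
$c+c'\in\{b,b+I\}$.  For $b\in B_F$, Lemma~\ref{lem:golay}(b) then forces
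$(c,c')=(b,0)$.  By \eqref{eq:w}, the coefficient of $x_{q_b}$ in $r*s$ is
$(3-|b\cap F'|)/8\ne0$.  As this does not depend on $q$ or $s$, the product
determines $r$.  By symmetry it determines $s$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $r,s$ be reflecting roots on different rays, and assume that $\tau_s$ is
an automorphism.  Then $(r,s)\in\{0\}\cup\mu_3$.
\end{lemma}

\begin{proof}
Put $c=(r,s)$ and $t=r*s$.  Symmetry of $\Phi$ gives $(t,r)=10c$ and
$(t,s)=10\bar c$.  Expanding $\tau_r^2(s)=s$ gives $t*r=s+11\bar cr$.  Hence
\[
 \Phi(r,t,t)=10\bar c+110c^2,\qquad \Phi(r,s,t)=9+11|c|^2,\qquad
 \Phi(r,s,s)=10c.
\]
The vector $y=\tau_s(r)=t-\bar cs$ is a root, so $\Phi(r,y,y)=10(r,y)$.  After
substitution this reads
\[
 10c^2=(9+|c|^2)\,\bar c.
\]
If $c\ne0$, then $c^3$ is positive and $|c|\in\{1,9\}$.  The value $|c|=9$
would put $r$ and $s$ on one ray, by Cauchy--Schwarz.
\end{proof}

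Choose one pair of octads for each duad, and let $\Rcal$ be the set of rays of
the basic, octadic, and duadic roots.  The \emph{support} of a root $r$ is the
set of $i$ with $(r_i,r)\ne0$.  For the three families it is $I$, the octad,
and the duad, respectively.  Within a fibre, the normalization $(r_i,r)=1$ on
the support prevents two roots from sharing a ray.  Therefore
\[
 |\Rcal|=24+759\cdot32+276\cdot1024=306936=\binom{784}2.
\]

\begin{theorem}\label{thm:complete}
The rays of reflecting roots are exactly the members of $\Rcal$.
Consequently every isometric automorphism permutes $\Rcal$, and the fibre over
a duad is independent of the chosen pair of octads.
\end{theorem}

\begin{proof}
Suppose that there is a further reflecting ray.  By Lemma~\ref{lem:pairing} we
get $\binom{784}2+1$ roots with $(r,s)^2=\overline{(r,s)}$ for $r\ne s$.  Let $Q$
be their Gram matrix.  The tensors $r\otimes r$ have Gram matrix
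$72\cdot\mathrm{Id}+\overline Q$, which is positive definite.  So they are
linearly independent, contradicting
$\dim\operatorname{Sym}^2A=\binom{784}2$.

Isometric automorphisms preserve reflecting roots by \eqref{eq:cov}.  Exactly
$1024$ reflecting roots satisfy $(r_i,r)=[i\in p]$ for all $i$.  By
Proposition~\ref{prop:duadic}, each pair of octads meeting in $p$ produces all
of them.
\end{proof}

This proves parts A and B of the Main Theorem.

\section{The three-transposition group and its frames}\label{sec:group}

Let $\Gamma$ be the group of all automorphisms of $A$, and $\Gamma^+$ its linear
subgroup.

\subsection{The stabilizer of the basic rays}

\begin{lemma}\label{lem:schur}
A self-adjoint linear map of $A$ that commutes with all isometric
automorphisms is a scalar.  Every element of $\Gamma$ is an isometry.
\end{lemma}

\begin{proof}
The simultaneous eigenspaces of the even cocode are $U$ and the lines
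$\E x_D$, and $H$ is transitive on these lines.  So the map is a real scalar
on $W$.  The corresponding eigenspace $V$ is stable under all isometric
automorphisms.  For $r$ over $O$ and $j\notin O$, it contains
$\tau_r(r-t_jr)=r-r_j$, and hence $\frac12w_O-r_j$.  This vector of $U$ has
nonzero coordinate sum and is not a multiple of $u_I$.  Its images under the
$2$-transitive group $M_{24}$ span $U$.  Thus $V=A$.

Next, the trace of the linear map $w\mapsto(w*x)*y$ is a Hermitian form in
$x,y$.  It equals $\sum_w(w*y,w*x)$, summed over an orthonormal basis, so it is
nonzero.  Linear automorphisms preserve this form and conjugate-linear ones
conjugate it.  By the first assertion it is a multiple of $(x,y)$.
\end{proof}

\begin{proposition}\label{prop:stabilizer}
The stabilizer in $\Gamma$ of the set of basic rays is $ZH$.  The kernel of
$\Gamma$ on $\Rcal$ is $Z$.
\end{proposition}

\begin{proof}
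Let $g$ permute the basic rays.  It permutes $\Rcal$, hence the supports of
size eight, and so induces an element of $M_{24}$.  Multiplying by an element
of $H$, we may assume that $g$ is linear and fixes every basic ray.  Since
$(r_i,r_j)=1$, it acts on all $r_i$ by the same element of $\mu_3$, which we may
take to be $1$.  Then $g$ commutes with all $t_i$, so $gx_D=\epsilon_Dx_D$.  The
table forces $\epsilon_D=\pm1$, and
\begin{equation}\label{eq:signs}
 \epsilon_D\epsilon_E\epsilon_F=1\qquad\text{whenever }D+E+F\in\{0,I\}.
\end{equation}

Fix a duad $p=\{i,j\}$.  The map $g$ permutes the fibre over $p$, on which the
even cocode is transitive.  So we may assume that $g$ fixes one root of this
fibre, and then it fixes all of them.  An octad $D$ disjoint from $p$ lies in
$B_F$ for some octad $F\supset p$, namely a hyperplane of $I\setminus D$
through $p$.  Proposition~\ref{prop:duadic} gives $\epsilon_D=1$.  By
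\eqref{eq:signs}, the same holds for octads containing $p$.

Now let $D\ne E$ both contain $i$ and not $j$.  If $|D\cap E|=4$, then
$\epsilon_D=\epsilon_E$ by \eqref{eq:signs}.  If $|D\cap E|=2$, enlarge $D\cap E$
to a tetrad by a point of $D$ and a point of $E$.  Four octads contain this
tetrad and avoid $j$, and each meets both $D$ and $E$ in four points.  So
again $\epsilon_D=\epsilon_E$.  The same argument applies with $i$ and $j$
exchanged.  A partition of $I$ into three octads separating $i$ from $j$ shows
that the two constant signs agree.  Hence $g=1$ or $g=t_it_j$.

An element fixing every ray now lies in $Z\C^*$.  A cocode element fixing all
octadic rays is trivial on every $B_O$, and so is the identity.
\end{proof}

From now on we regard $\Gamma/Z$ as a permutation group on $\Rcal$, and $H$ as a
subgroup of it.

\subsection{The transposition class}

Let $d_r\in\Gamma/Z$ be the image of $\tau_r$, and write $d_i=d_{r_i}$.  Let
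$\Dcal$ be the set of all $d_r$ with $r$ reflecting, and put
$G_{24}=\langle\Dcal\rangle$.

\begin{theorem}\label{thm:3trans}
The map $\mu_3r\mapsto d_r$ is a bijection from $\Rcal$ to $\Dcal$, and $\Dcal$ is
a conjugacy class of involutions in $G_{24}$.  For distinct rays, $d_rd_s$ has
order $3$ if $(r,s)=0$ and order $2$ otherwise.  The center of $G_{24}$ is
trivial.
\end{theorem}

\begin{proof}
If $(r,s)=c\in\mu_3$, then $d_r$ fixes the ray of $s$, and $(\tau_r\tau_s)^2=c$
by Lemma~\ref{lem:CS} and \eqref{eq:cov}.  If $(r,s)=0$, then
$\tau_rs=r*s=\tau_sr$ is orthogonal to $s$.  In this case $d_r$ moves the ray of
$s$, and
\[
 \tau_r\tau_s\tau_r=\tau_s\tau_r\tau_s,\qquad \tau_r\tau_s(r)=s.
\]
The orthogonality graph on the reflecting roots is connected.  Indeed, each
nonbasic root is orthogonal to a basic one, and any two basic rays are
orthogonal to a common octadic root.  So $G_{24}$ is transitive on $\Rcal$.

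To prove injectivity we may thus assume $d_r=d_i$.  Then $r$ has support $I$,
so it lies on a basic ray, and \eqref{eq:relations} shows that this is the ray
of $r_i$.  Finally, a central element fixes every $d_r$, hence every ray.
\end{proof}

A \emph{frame} is a maximal set of pairwise commuting members of $\Dcal$.  A
transposition $d_r$ commutes with $d_i$ exactly when $i$ lies in the support
of $r$.  Hence $\Fcal_0=\{d_i:i\in I\}$ is a frame, the \emph{standard frame}.
For $S\subset I$ with $|S|\le2$, put $E_S=\langle d_i:i\in S\rangle$.  Let $C_S$
be the centralizer of $E_S$ in $\Gamma/Z$, and let
$D_S=(\Dcal\cap C_S)\setminus\{d_i:i\in S\}$.

\begin{proposition}\label{prop:generation}
We have $C_S=\langle E_S,D_S\rangle$.  In particular $G_{24}=\Gamma/Z$.  All
frames are conjugate, and the stabilizer of $\Fcal_0$ in $G_{24}$ is $H$.
\end{proposition}

\begin{proof}
Put $K=\langle E_S,D_S\rangle$.  A frame containing the $d_i$, $i\in S$, lies in
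a Sylow $2$-subgroup $T$ of $K$.  The members of $\Dcal\cap T$ commute, so the
frame equals $\Dcal\cap T$.  By Sylow's theorem $K$ is transitive on these
frames.  Proposition~\ref{prop:stabilizer} now gives $C_S=K(C_S\cap H)$.

The group $K$ contains $\C^*$.  By Proposition~\ref{prop:translation}, it also
contains the elements $\theta_v$ for all octads $O\supset S$.  The
corresponding translations generate a nontrivial normal subgroup of the
simple group $M_{24-|S|}$.  Therefore $C_S\cap H\le K$.  The remaining
statements are the case $S=\varnothing$.
\end{proof}

\begin{proposition}\label{prop:perfect}
The group $\Gamma^+$ is perfect.  Its image $G_{24}^+=\Gamma^+/Z$ is the
commutator subgroup of $G_{24}$, and is perfect of index two.
\end{proposition}

\begin{proof}
The root maps generate $\Gamma$, because
$\tau_{\lambda r}\tau_r=\bar\lambda$ and $G_{24}=\Gamma/Z$.  So the products
$\tau_r\tau_s$ generate $\Gamma^+$.  Since
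$\tau_r\tau_s\cdot\tau_s\tau_t=\tau_r\tau_t$, it suffices to take the edges of
any connected graph on the reflecting roots.

The orthogonality graph gives generators of order $3$.  The graph with edges
$(r,s)=1$ gives generators of order $2$, and it is connected too.  Indeed, the
basic, octadic, and duadic roots lie in one component, and the value $\omega$
in Lemma~\ref{lem:cross} links this component to its scalar multiples.  Hence
$\Gamma^+$ has trivial abelianization.  It has index two in $\Gamma$ and
contains $Z$, which gives the rest.
\end{proof}

\subsection{Pentads and the group order}

Every commuting subset of $\Dcal$ lies in a frame, and $M_{24}$ is
$5$-transitive.  So $G_{24}$ is transitive on ordered $n$-tuples of distinct
commuting transpositions for $n\le5$.  Let $a_n$ be the number of further
transpositions commuting with such a tuple.  Taking the tuple in $\Fcal_0$ and
counting by supports gives
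\begin{equation}\label{eq:an}
\begin{aligned}
 a_0&=306936,&a_1&=23+32\cdot253+1024\cdot23=31671,\\
 a_2&=22+32\cdot77+1024=3510,&a_3&=21+32\cdot21=693,\\
 a_4&=20+32\cdot5=180.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:order}
Each commuting pentad lies in exactly three frames, and
\[
 |G_{24}|=a_0a_1a_2a_3a_4\cdot3\cdot2^{12}\cdot48
 =2^{22}3^{16}5^27^3\cdot11\cdot13\cdot17\cdot23\cdot29.
\]
\end{theorem}

\begin{proof}
Take five basic transpositions, and let $O$ be the octad through their indices.
Only the basic transpositions and the $32$ transpositions over $O$ commute
with all five.  The eight $d_i$ with $i\in O$ commute with all of these.  The
other $48$ form three sets of sixteen: the $d_j$ with $j\notin O$, and the two
parity classes.  By Proposition~\ref{prop:fibre}, two of them commute exactly
when they lie in the same set.  So there are three frames through the pentad.

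For $r$ over $O$, the map $d_r$ centralizes the pentad and exchanges $\Fcal_0$
with the frame of the parity opposite to $r$.  The centralizer of the pentad
is therefore transitive on the three frames.  In it, $\Fcal_0$ has stabilizer
of order $2^{12}\cdot48$.  The centralizer has index $a_0a_1a_2a_3a_4$ in
$G_{24}$.
\end{proof}

This proves parts C and D.

\section{Residues, simplicity, and identification}\label{sec:residues}

For $|S|=0,1,2$ put $G_{24-|S|}=C_S/E_S$.  Up to isomorphism this group depends
only on $|S|$.  The index of $C_S$ is $a_0$ for $|S|=1$ and $a_0a_1$ for
$|S|=2$.  Hence
\[
 |G_{23}|=\frac{|G_{24}|}{2a_0},\qquad |G_{22}|=\frac{|G_{24}|}{4a_0a_1},
\]
which are the orders stated in part E.

\subsection{The rank-three actions}

\begin{proposition}\label{prop:rank}
The group $C_S/E_S$ acts faithfully and primitively on $D_S$, with rank three.
The set $D_S$ maps bijectively onto a generating class of $3$-transpositions
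of $C_S/E_S$, and the orders of products are preserved.
\end{proposition}

\begin{proof}
Put $n=|S|$.  Faithfulness is known for $n=0$.  For $n=1,2$, an element of $C_S$
acting trivially on $D_S$ fixes $\Fcal_0$ pointwise, so it lies in $\C^*$.  It
also fixes the fibre over each octad $O\supset S$, so it is trivial on $B_O$.
By Lemma~\ref{lem:golay}, these codes $B_O$ span the words disjoint from any
duad containing $S$, and hence all words disjoint from $S$.  Their annihilator
is $E_S$.

Fix $k\notin S$.  Transitivity on commuting tuples shows that $C_S$ is
transitive on $D_S$.  It also shows that the stabilizer of $d_k$ is transitive
on the $a_{n+1}$ other members commuting with $d_k$.  The remaining members are
octadic or duadic, with support containing $S$ and avoiding $k$.  The duadic
ones form one orbit under the subgroup of $H$ fixing $S\cup\{k\}$ pointwise.

Given an octadic one over $F$, choose a duad $p$ with $S\subseteq p\subset F$.
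Lemma~\ref{lem:golay}(a) gives an octad $O\ni k$ with $O\cap F=p$.  A
transposition over $O$ centralizes $E_S$ and $d_k$, and it carries the given
member into the fibre over $p$.  So the rank is three, with subdegrees
\[
 1+31671+275264,\qquad 1+3510+28160,\qquad 1+693+2816.
\]
A nontrivial block would have size $1$ plus a nontrivial subdegree.  In no
case does such a number divide the degree, so the action is primitive.

Generation follows from Proposition~\ref{prop:generation}.  A product of
order $3$ keeps its order modulo the $2$-group $E_S$.  Any one or two commuting
members of $D_S$ lie in a frame together with the $d_i$, $i\in S$.  By
\eqref{eq:relations}, a frame has no relation of length less than eight.  So
the images of these members are nontrivial and distinct.
\end{proof}

\subsection{Simplicity and central extensions}

\begin{theorem}\label{thm:simple}
The groups $G_{24}^+$, $G_{23}$, and $G_{22}$ are nonabelian simple.
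\end{theorem}

\begin{proof}
Let $J=C_S/E_S$.  A nontrivial normal subgroup $N$ of $J$ is transitive on
$D_S$, by primitivity.  All the generating transpositions then have the same
image in $J/N$, and so $N\ge J'$.

For $S=\varnothing$, this makes $G_{24}^+$ a minimal normal subgroup, hence a
direct power of a simple group.  It is perfect, and $29$ divides its order
exactly once.  So it is nonabelian simple.

For $S\ne\varnothing$, take an octad meeting $S$ in one point.  By
\eqref{eq:relations}, a product of seven transpositions is trivial in $J$.
Their common image $u$ generates $J/J'$ and satisfies $u^2=u^7=1$.  So $J$ is
perfect, and therefore simple.
\end{proof}

\begin{proposition}\label{prop:extensions}
The centralizers of transpositions and the groups $\Gamma^+$ and $\Gamma$ have
the structure stated in part E.
\end{proposition}

\begin{proof}
Since $d_i\notin G_{24}^+$, we have
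$C_{\{i\}}=\langle d_i\rangle\times(C_{\{i\}}\cap G_{24}^+)\cong C_2\times G_{23}$.

By the injectivity in Proposition~\ref{prop:rank}, the image of $d_j$ in
$G_{23}$ has centralizer $B=C_{\{i,j\}}/\langle d_i\rangle$.  This is a central
extension of $G_{22}$ by a group of order two.  The quotient $B/B'$ is
generated by the image $y$ of $d_j$ and the common image $u$ of the members of
$D_{\{i,j\}}$.  An octad containing $i$ but not $j$ gives $u^7=1$, so $u=1$.  An
octad containing $j$ but not $i$ then gives $y=1$.  Thus $B$ is perfect.

The group $\Gamma^+$ is a perfect central extension of $G_{24}^+$ by $Z$, by
Proposition~\ref{prop:perfect}.  A perfect central extension with nontrivial
kernel cannot split.  Finally, $\tau_r$ is a conjugate-linear involution.  So
$\Gamma=\Gamma^+\rtimes\langle\tau_r\rangle$, and $\tau_r$ inverts $Z$.
\end{proof}

\subsection{Identification}

We use Fischer's classification~\cite{Fischer,Aschbacher} as stated in
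\cite[Theorem~5.1]{HS}.  Let $J$ be a finite group generated by a conjugacy
class of $3$-transpositions, with no nontrivial solvable normal subgroup.
Then $J$, with its class, is one of the following, taken modulo its center:
\begin{itemize}[leftmargin=2em]
\item a member of the symmetric, symplectic, unitary, or orthogonal families;
\item one of the triality groups $\mathrm P\Omega_8^+(2){:}S_3$ and
$\mathrm P\Omega_8^+(3){:}S_3$;
\item one of $\Fi_{22}$, $\Fi_{23}$, $\Fi_{24}$, with class size $3510$, $31671$,
$306936$, respectively.
\end{itemize}
The parameter table in \cite[Section~6]{HS} shows that, in the infinite
families, fewer than $4/5$ of the transpositions fail to commute with a given
one.  The largest proportion is $128/165$, attained by $\mathrm{SU}_5(2)$.

\begin{corollary}
We have $G_{n}\cong\Fi_{n}$ for $n=22,23,24$, and $G_{24}^+\cong\Fi_{24}'$.
\end{corollary}

\begin{proof}
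Every nontrivial normal subgroup of $G_n$ contains the nonabelian simple group
$G_n'$.  So the classification applies, and $G_n$ has no quotient $S_3$.  The
proportions $2816/3510$, $28160/31671$, and $275264/306936$ all exceed $4/5$.
Only the three Fischer groups remain, and the class sizes distinguish them.
\end{proof}

This completes part E.

\section{The Eisenstein lattice and its ternary reduction}\label{sec:lattice}

Let $\mathfrak o=\mathbb Z[\omega]$, and let $L$ be the $\mathfrak o$-span of the
reflecting roots.  It is stable under $\Gamma$.  Write $L^\#$ for its Hermitian
dual.

\begin{proposition}\label{prop:lattice}
The module $L$ is an integral lattice of rank $783$, closed under $*$.  It is
self-dual at every odd prime, and $8L^\#\subseteq L$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:pairing} gives integrality.  The product of two reflecting
roots is a reflecting root or an $\mathfrak o$-linear combination of the two
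factors.  So $L*L\subseteq L$.

Let $M$ be the $\mathfrak o[\frac12]$-span of the $u_i$ and $x_D$.  It is
self-dual over $\mathfrak o[\frac12]$ and closed under $*$.  It contains the
basic and octadic roots, and hence the duadic ones.  Conversely,
\[
 u_i=\frac1{128}\sum_jr_j-\frac18r_i,\qquad
 x_{q_b}=\frac1{16}\sum_\chi\chi(b)\,r_{\chi q}
\]
for every octad $b$ in the domain of a section $q$.  Thus $L[\frac12]=M$.  So $L$
has rank $783$, and $L^\#/L$ is a finite $2$-group.

Consider the map $x\mapsto\sum(x,r)r$, with one root $r$ from each ray of
$\Rcal$.  It is independent of these choices, self-adjoint, and commutes with
$\Gamma$.  By Lemma~\ref{lem:schur} it is a scalar, and its trace shows that the
scalar is $9\cdot306936/783=8\cdot441$.  It maps $L^\#$ into $L$.  As $441$ is
odd, $8$ annihilates $L^\#/L$.
\end{proof}

\begin{proposition}
The quotient $L/(1-\omega)L$ has the properties stated in part F.
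\end{proposition}

\begin{proof}
We have $\mathfrak o/(1-\omega)=\F_3$, and conjugation is trivial on this field.
So the quotient is a commutative $\F_3$-algebra of dimension $783$ with a
symmetric bilinear form.  The form is invariant because $\Phi$ is symmetric,
and nondegenerate because $L$ is self-dual at $3$.  The scalars $Z$ act
trivially, so $G_{24}$ acts.

The root equations show that each ray reduces to an isotropic idempotent.
Having the same reduction is a $G_{24}$-invariant equivalence relation on
$\Rcal$.  It is not the universal relation, since $(r_i,r_j)=1$ for $i\ne j$
while $(r_i,r_i)\equiv0$.  By primitivity it is equality.  Thus the $306936$
reductions are distinct, and $G_{24}$ acts faithfully on them.
\end{proof}

This finishes the proof of the Main Theorem.

\end{document}
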